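\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ii}{{\rm i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Simultaneous recovery of a locally rough interface and the embedded scatterer from backscattering data at a single frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point source and a receiver move together, at a fixed distance $d\ge0$ from each other, along a line segment above a locally rough interface in the plane. The scattered field is recorded at one frequency, so the data are a single function of one variable; $d=0$ is backscattering. We prove that these data determine the interface, the wave number below it, and a buried obstacle or an arbitrary bounded buried refractive index, provided that the interface is $C^{1,\alpha}$ and nowhere analytic near the left end of its rough part. The data are first reduced to a linear relation by analytic continuation in the position of the source. A regularity theorem for holomorphic families of solutions then shows that they determine the full multistatic data. A version for non-local interfaces is also given.
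\end{abstract}

\section{Introduction}

We study the recovery of a rough ground, and of what lies beneath it, from time-harmonic waves in two dimensions. In ground penetrating radar and in sonar the source and the receiver are usually carried on one platform. One then measures only one diagonal of the source--receiver matrix, while the known uniqueness theorems for this geometry use the whole matrix. We show that one diagonal, at one frequency, is enough when the ground is rough.

Let $\G=\{x_2=f(x_1)\}$, where $f$ is Lipschitz with compact support, and let $\Om^+$ and $\Om^-$ be the regions above and below $\G$. The wave number is $\kappa=\kappa_\pm>0$ in $\Om^\pm$, where $\kappa_+$ is known and $\kappa_-\ne\kappa_+$. The buried scatterer is of one of two kinds.
\begin{itemize}
\item An impenetrable obstacle $D$ of class $C^2$, with $\ov D\subset\Om^-$ compact and $\R^2\setminus\ov D$ connected. The boundary operator is $\mathcal Bu=u$, or $\mathcal Bu=\pa_\nu u+\ii\eta u$ with $\eta\ge0$ continuous. In this case $n\equiv1$.
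\item A refractive index $n\in L^\infty$ with ${\rm Re}\,n>0$ and ${\rm Im}\,n\ge0$, such that ${\rm supp}(n-1)$ is a compact subset of $\Om^-$. In this case $D=\emptyset$.
\end{itemize}
The total field $G(\cdot,x_s)$ of a source at $x_s$ solves
\begin{equation}\label{a1}
\left\{\begin{array}{ll}
\Delta G+\kappa^2nG=-\delta_{x_s}&\text{in }\R^2\setminus\ov D,\\[1mm]
\mathcal BG=0&\text{on }\pa D,\\[1mm]
\sqrt r\,(\pa_rG-\ii\kappa G)\to0&\text{as }r=|x|\to\infty .
\end{array}\right.
\end{equation}
This problem is well posed (see \cite{YLZ}), as is the corresponding problem with a compactly supported right-hand side, and $G$ is symmetric. For $x,x_s\in\Om^+$ the scattered field is $u^s(x,x_s)=G(x,x_s)-\frac\ii4H_0^{(1)}(\kappa_+|x-x_s|)$.

Fix a line $L=\{x_2=b\}$ with $b>\max f$, and write $x(t)=(t,b)$. Fix also an offset $d\ge0$ and a nonempty open interval $J$. The data of our inverse problem are
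\begin{equation}\label{a2}
g(t)=u^s(x(t+d),x(t)),\qquad t\in J .
\end{equation}
We impose the following roughness condition.
\begin{itemize}
\item[(R)] $f\not\equiv0$, and with $a=\min{\rm supp}f$ there are $\varepsilon>0$ and $\alpha\in(0,1)$ such that $f$ is $C^{1,\alpha}$ on $(a,a+\varepsilon)$ and is real analytic on no subinterval of it.
\end{itemize}
Condition (R) holds for a residual set of the $C^{1,\alpha}$, or $C^\infty$, functions supported in a given interval. An explicit example is $e^{-1/(1-t^2)}\sum_j2^{-3j/2}\cos(2^jt)$ for $|t|<1$, extended by zero. Our main result, Theorems \ref{tmain}--\ref{tmed}, is the following:
\begin{quote}\it
Among configurations satisfying {\rm(R)}, the function \eqref{a2} determines $(\G,\kappa_-,D,\mathcal B)$, respectively $(\G,\kappa_-,n)$.
\end{quote}
No smallness, regularity or genericity of $n$ is needed, and its contrast may change sign.

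Yang, Li and Zhang \cite{YLZ} recovered the same unknowns from the multistatic data $u^s(x(s),x(t))$, with $s$ and $t$ varying independently. Multistatic data are also used in the uniqueness theorems for non-local interfaces \cite{LZ,WY}, and in the sampling and migration methods of \cite{LYZ,LY}. Much less is known about backscattering. Kress and Rundell \cite{KR} obtained a local result for obstacles near a disc. Rakesh and Uhlmann \cite{RU} recovered angularly controlled potentials using all frequencies. Recently Liu \cite{Liu} determined a sound-soft cavity at one frequency, with the co-located source and receiver ranging over a two-dimensional open set. The other natural one-parameter data set, the response to one incident wave, is now known not to determine a planar obstacle \cite{NU}. We know of no published global uniqueness theorem for the data \eqref{a2}. Indeed, a count of variables suggests that none should hold, since $g$ depends on one variable and $n$ on two. The missing information is carried by the singularities which the rough interface creates in the analytic continuation of $g$.

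The proof has two steps. The data are quadratic in the field of the source. By continuing $t$ around a loop in the complex plane, we first extract from them a relation which is linear in an entire family of solutions $U(x;\lambda)$. We then prove that such a relation across a nowhere analytic arc forces the whole family to vanish (Theorem \ref{tkey}). For a single solution which does not vanish on the interface, this is close to the regularity theorems of Cakoni and Vogelius \cite{CV} and of Salo and Shahgholian \cite{SS} for non-scattering inhomogeneities. Here the relation is known only for $\lambda=x$, and vanishing of every order has to be allowed. We use Vekua's complexification \cite{V1}, and Lewy's idea \cite{Le1,Le2} of continuing a free boundary by means of an ordinary differential equation. The induction on the order of vanishing is modelled on the way roughness of the driving signal is used in proofs of H\"ormander's theorem \cite{HP}.

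The results are two-dimensional, and they give no stability estimate. We do not know whether (R) can be replaced by the assumption that $\G$ is not flat.

Section 2 contains the complexification of solutions and the continuation of the background Green's function. In Section 3 we prove the theorem on holomorphic families. The uniqueness theorems, including one for non-local interfaces, are proved in Section 4.

\section{Preliminaries}

\subsection{Complexification of solutions}

We identify $\R^2$ with $\C$, so that $\Delta=4\pa\ov\pa$, and we write $\Om^*=\{\ov y:y\in\Om\}$. The Riemann function of $\Delta+4k$ is the entire function
\[
R_k(y,S;z,\zeta)=\sum_{l\ge0}\frac{(-k)^l}{(l!)^2}(z-y)^l(\zeta-S)^l .
\]
Let $\Delta U+4kU=0$ in a simply connected domain $\Om$. Since $\pa_y\pa_SR_k=-kR_k$, the form
\[
\omega_k[U](z,\zeta)=R_k(y,\ov y;z,\zeta)\,\pa U(y)\,dy+\pa_SR_k(y,\ov y;z,\zeta)\,U(y)\,d\ov y
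\]
is closed in $\Om$ for all $z,\zeta\in\C$. Following \cite{V1}, put
\begin{equation}\label{b1}
\widehat U(z,\zeta)=U(\ov\zeta)+\int_{\ov\zeta}^z\omega_k[U](z,\zeta),\qquad z\in\Om,\ \zeta\in\Om^* .
\end{equation}
We have $R_k=1$ if $S=\zeta$, and $\pa_SR_k=0$ if $y=z$. Hence $\widehat U$ is holomorphic. As $\widehat U(z,\ov z)=U(z)$, it follows that $\pa_z\pa_\zeta\widehat U=-k\widehat U$, and so
\begin{equation}\label{b2}
\begin{split}
\pa_z\widehat U(z,\zeta)&=\pa U(z)-k\int_{\ov z}^\zeta\widehat U(z,\tau)\,d\tau,\\
\pa_\zeta\widehat U(z,\zeta)&=\ov\pa U(\ov\zeta)-k\int_{\ov\zeta}^z\widehat U(\tau,\zeta)\,d\tau .
\end{split}
\end{equation}
If $\Om$ is bounded and Lipschitz and $U\in C^{2,\alpha}(\ov\Om)$, these formulas show that $\widehat U$ is $C^{2,\alpha}$ on the closure of $\Om\times\Om^*$.

Suppose that $U$ is $C^1$ up to the boundary near a point $y_0\in\pa\Om$. Splitting the path in \eqref{b1} at $y_0$ gives
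\begin{equation}\label{b3}
\widehat U(z,\zeta)=\int_{y_0}^z\omega_k[U](z,\zeta)+\mathcal E(z,\zeta).
\end{equation}
Here the integral is holomorphic in $\Om\times\C$, and $\mathcal E$ is holomorphic in $\C\times\Om^*$. All these constructions preserve holomorphic dependence on a parameter.

\subsection{The background Green's function and its continuation}

Let $G_0$ be the Green's function of the flat medium, whose wave number is $\kappa_0=\kappa_\pm$ for $\pm x_2>0$. Choose open rectangles $Q\Subset Q'\Subset\{x_2<b\}$, centred on the $x_2$-axis, such that $Q$ meets $\{x_2=0\}$ and the medium agrees with the flat one outside a compact subset of $Q$. Put $b_0={\rm dist}(Q',L)$. Let $\cH$ be the Banach space of bounded solutions of $\Delta v+\kappa_0^2v=0$ in $Q'$.

For real $\xi$ let $\beta_\pm=(\kappa_\pm^2-\xi^2)^{1/2}$, with nonnegative real and imaginary parts. Set
\[
c_\xi(y)=e^{\ii\xi y_1}\cos(\beta_\pm y_2),\qquad s_\xi(y)=e^{\ii\xi y_1}\frac{\sin(\beta_\pm y_2)}{\beta_\pm},\qquad\pm y_2\ge0 .
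\]
These functions are entire in $\xi$ and solve the background equation in $\R^2$. The usual Fourier representation of $G_0$ (see \cite[Section 2.2]{YLZ}) reads
\begin{equation}\label{b4}
e_t:=G_0(\cdot,x(t))|_{Q'}=\int_\R e^{-\ii\xi t}\psi(\xi)\,d\xi,\qquad
\psi(\xi)=\frac{\ii e^{\ii\beta_+b}}{2\pi}\,\frac{c_\xi-\ii\beta_-s_\xi}{\beta_++\beta_-},
\end{equation}
and $\|\psi(\xi)\|_\cH\le Ce^{-b_0|\xi|}$.

Let $\rho=2\max\kappa_\pm$. For $\xi>\rho/2$ we have $\beta_\pm=\ii\xi(1-\kappa_\pm^2/\xi^2)^{1/2}$. Thus $\psi|_{(\rho/2,\infty)}$ has a single-valued holomorphic extension $\widetilde\psi$ to $|\xi|>\rho/2$, and $\|\widetilde\psi(\xi)\|_\cH\le Ce^{C_0|\xi|}$ for $|\xi|\ge\rho$. Define
\[
m_\lambda=\oint_{|\xi|=\rho}e^{-\ii\xi\lambda}\widetilde\psi(\xi)\,d\xi,\qquad\lambda\in\C,
\]
with the circle oriented clockwise. Then $m_\lambda$ is entire in $\lambda$ and solves the background equation in all of $\R^2$. Moreover, $m_\lambda(x(t))$ is entire in $(\lambda,t)$.

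\begin{lemma}\label{lmono}
{\rm(i)} The map $t\mapsto e_t\in\cH$ is real analytic. For $T$ large, consider the loop which runs from $T$ to $-T$ along the upper half of $|t|=T$ and returns along the real axis. Continuation along this loop takes $e_t$ to $e_t+m_t$, and $e_{t+d}$ to $e_{t+d}+m_{t+d}$.

{\rm(ii)} If a bounded linear functional $\ell$ on $\cH$ annihilates every $m_\lambda$, then it annihilates every $e_t$.
\end{lemma}

\begin{proof}
(i) Write $e_t=e_t^-+e_t^+$, where the two terms are the integrals over $\xi<\rho$ and $\xi>\rho$. The first is holomorphic for ${\rm Im}\,t>-b_0$, and so is unchanged by the loop. The second is holomorphic for ${\rm Im}\,t<b_0$.

For $\phi\in\R$, let $e_t^\phi$ be the integral of $e^{-\ii\xi t}\widetilde\psi(\xi)$ along the circle $|\xi|=\rho$ from argument $0$ to argument $\phi$, and then along the outgoing ray. It is holomorphic in the half-plane ${\rm Im}(e^{\ii\phi}t)<-C_0$. By Cauchy's theorem these functions agree on the overlaps for nearby values of $\phi$, and $e^0_t=e_t^+$. They therefore continue $e_t^+$ in $|t|>C_0$. One counterclockwise turn of $t$ takes $\phi$ from $0$ to $-2\pi$, and $e_t^{-2\pi}=e_t^++m_t$. The lower half of the turn may be deformed to the real axis. For $T>C_0+d$ the same argument applies to $e_{t+d}$.

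(ii) The function $F=\ell(\widetilde\psi)$ satisfies $\oint\xi^lF\,d\xi=0$ for all $l\ge0$, so it extends to an entire function. With the entire functions $A_c=\ell(c_\xi)$ and $A_s=\ell(s_\xi)$ we have
\[
2\pi(\beta_++\beta_-)F=\ii e^{\ii\beta_+b}(A_c-\ii\beta_-A_s).
\]
Since $\kappa_+\ne\kappa_-$, continuation around $\xi=\kappa_-$ changes the sign of $\beta_-$ alone. Comparing the two identities gives $A_c=-\ii\beta_+A_s$. Continuation around $\xi=\kappa_+$ now gives $A_c=A_s=0$. Hence $\ell(e_t)=0$ by \eqref{b4}.
\end{proof}

\subsection{A bilinear representation of the data}

For $v\in\cH$, let $Pv=v+v^s$ be the total field in the medium \eqref{a1} with incident wave $v$. Explicitly, take $\chi\in C_0^\infty(Q')$ equal to $1$ near $\ov Q$. Then $v^s=w-\chi v$, where $w$ is the radiating solution with right-hand side $[\Delta,\chi]v$. Define the bounded bilinear form
\[
\cT(v,v')=\int_{\pa Q}\big(Pv\,\pa_\nu v'-v'\,\pa_\nu Pv\big)\,ds .
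\]
The expression $\int_{\pa Q}(u\,\pa_\nu u'-u'\pa_\nu u)\,ds$ vanishes for two incident fields, for two total fields, and for two radiating fields. It follows that $\cT$ is symmetric. Green's representation outside $Q$ gives $v^s(x(t))=\cT(v,e_t)$. Consequently,
\begin{equation}\label{b5}
u^s(x(s),x(t))=g_0(s-t)+\cT(e_t,e_s),
\end{equation}
where $g_0(s-t)$ is the scattered field of the flat medium.

\section{Continuation across a nowhere analytic arc}

In this section $\gamma$ is an open arc $\gamma(t)=t+\ii f(t)$ with $f\in C^{1,\alpha}$, and $y_0\in\gamma$. We work in a small open rectangle $\Pi$ centred at $y_0$, which $\gamma$ crosses from the left side to the right side. The parts of $\Pi$ above and below $\gamma$ are $\Pi^+$ and $\Pi^-$, and $E=(\Pi^+)^*$. Along $\gamma$ we write
\[
\frac d{dy}=\frac1{\gamma'(t)}\frac d{dt},\qquad\sigma=\frac{d\ov y}{dy}.
\]

Let $\cA$ be the space of functions holomorphic in $\Pi^-$ and continuous on $\Pi^-\cup\gamma$. We identify them with their traces on $\gamma$. If the trace of $h\in\cA$ is locally $C^{1,\alpha}$, then $h'\in\cA$, the trace of $h'$ is $dh/dy$, and $h'$ is locally $\alpha$-H\"older up to $\gamma$. This follows from Cauchy's formula, an integration by parts and the Plemelj--Privalov theorem.

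\subsection{A criterion for analyticity}

\begin{theorem}\label{tode}
Let $\mathcal X$ be a complex Banach space, and let $Z(y)=(\ov y,X(y))$ be a $C^1$ map from $\gamma$ to $\C\times\mathcal X$. Let $F(y,Z)$, with $Z=(S,X)$, be a $\C\times\mathcal X$-valued map defined near $(y_0,Z(y_0))$ for $y\in\ov{\Pi^-}$ and $S\in\ov E$. Assume that $F$ is uniformly $\alpha$-H\"older in $y$, uniformly Lipschitz in $Z$, and holomorphic where $y\in\Pi^-$ and $S\in E$. If
\[
\frac{dZ}{dy}=F(y,Z)\qquad\text{on $\gamma$ near }y_0,
\]
then $\gamma$ contains an analytic arc.
\end{theorem}

\begin{proof}
Extend $F$ to all $S$ near $\ov{y_0}$ by projecting $S$ vertically onto $\ov E$. The extension is still Lipschitz in $Z$. Put $y=\gamma(t)-\ii s$, and for small $s\ge0$ solve
\[
\pa_sZ=-\ii F(y,Z),\qquad Z|_{s=0}=Z(\gamma(t)).
\]
At $s=0$ the first component of $F$ is $\ov{\gamma'}/\gamma'$. The point $\ov S$ therefore leaves $\gamma$ with velocity $V=\ii\gamma'/\ov{\gamma'}$, and its height above $\gamma$ grows at the rate
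\[
{\rm Im}\,V-f'\,{\rm Re}\,V={\rm Im}(V\ov{\gamma'})=1 .
\]
By continuity, $S\in E$ for all $\gamma(t)$ near $y_0$ and all small $s>0$. So the solution stays in the region where $F$ is holomorphic.

Along the solution we have $\|F_Z\|\le C$, and Cauchy's estimate gives $\|F_y\|\le Cs^{\alpha-1}$. The latter bound is integrable in $s$. By Gronwall's inequality, $Z$ is Lipschitz in $t$. Dominated convergence in the equation for the difference quotients then shows that $Z_t$ exists and solves $\pa_sZ_t=-\ii(\gamma'F_y+F_ZZ_t)$.

The function $\Theta=Z_t-\gamma'F(y,Z)$ vanishes at $s=0$ and satisfies $\pa_s\Theta=-\ii F_Z\Theta$. Hence $\Theta=0$, that is, $dZ=F\,dy$. In particular, $S$ is a holomorphic function of $y$ below $\gamma$ near $y_0$, it is continuous up to $\gamma$, and $S=\ov y$ on $\gamma$.

Let $\Psi$ map the lower half of the unit disc conformally onto a small Jordan domain below $\gamma$, with the diameter going to a subarc of $\gamma$. The function $\ov{S(\Psi(\ov\tau))}$ is holomorphic in the upper half-disc and agrees with $\Psi$ on the diameter. Thus $\Psi$ extends holomorphically across the diameter. Near a real point at which $\Psi'\neq0$, it parametrizes an analytic subarc of $\gamma$.
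\end{proof}

\subsection{Holomorphic families of solutions}

Let $N\in\{1,2\}$, and let $k_0,\dots,k_N$ be distinct complex numbers. For $1\le j\le N$, let $U_j(x;\lambda)$ be bounded for $x$ and $\lambda$ near $y_0$, be holomorphic in $\lambda$, and satisfy in the sense of distributions
\begin{equation}\label{c1}
\Delta_xU_j+4kU_j=0,\qquad k=k_0\ \text{above }\gamma,\quad k=k_j\ \text{below }\gamma .
\end{equation}
Let $\theta$ be holomorphic near $y_0$. We consider the condition
\begin{equation}\label{c2}
\Big(y\mapsto\sum_{j=1}^N\int_{y_0}^y\omega_{k_0}[U_j(\cdot\,;y)](y,\theta(y))\Big)\in\cA,
\end{equation}
where the integrals are taken along $\gamma$.

Let $\widehat U_j^\pm$ denote the complexifications of $U_j$ from above and from below. Suppose that the $U_j$ solve the upper equation in a simply connected domain which contains $\Pi^+$ and the point $\ov{\theta(y_0)}$. By \eqref{b3} and Morera's theorem, \eqref{c2} then says precisely that
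\begin{equation}\label{c3}
\sum_j\widehat U_j^+(z,\theta(z);z)\quad\text{extends holomorphically across }\gamma .
\end{equation}

We now rewrite the equations \eqref{c1} as a differential system along $\gamma$. By the $W^{2,p}$ estimates, $U_j$ is $C^{1,\alpha}$ across $\gamma$. By the Schauder estimate for the Cauchy transform \cite[Theorem 1.32]{V2}, it is $C^{2,\alpha}$ up to $\gamma$ from each side. These bounds are locally uniform in $\lambda$. Shrink $\Pi$, and choose a disc $\Lambda\supset\ov\Pi$ on which they are uniform and $\theta$ is bounded and holomorphic. For $y\in\gamma$ and $\lambda\in\Lambda$, define
\begin{gather*}
v_j(\zeta)=\widehat U_j^+(y,\zeta;\lambda)\quad(\zeta\in\ov E),\qquad
w_j(z)=\widehat U_j^-(z,\ov y;\lambda)\quad(z\in\ov{\Pi^-}),\\
M=\sum_j\int_{y_0}^y(\omega_{k_0}-\omega_{k_j})[U_j(\cdot\,;\lambda)](\lambda,\theta(\lambda)).
\end{gather*}
We regard $X(y)=((v_j),(w_j),M)$ as an element of a Banach space $\mathcal X$. It consists of the bounded holomorphic functions of $\lambda\in\Lambda$ with values in $A(E)^N\times A(\Pi^-)^N\times\C$, where $A(\cdot)$ denotes the holomorphic functions of class $C^{2,\alpha}$ up to the boundary.

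For general $(y,S,X)\in\ov{\Pi^-}\times\ov E\times\mathcal X$, put
\[
U_j=v_j(S),\qquad p_j=w_j'(y),\qquad q_j=v_j'(S).
\]
The phrase ``on $\gamma$'' will mean that $y\in\gamma$, $S=\ov y$ and $X=X(y)$. On $\gamma$ the three quantities above are the values of $U_j$, $\pa U_j$ and $\ov\pa U_j$ at $(y;\lambda)$, and $w_j(y)=U_j$. By \eqref{b2}, the curve $X(y)$ is $C^1$ and satisfies on $\gamma$
\begin{equation}\label{c4}
\left\{\begin{aligned}
dv_j(\zeta)&=\Big(p_j-k_0\int_S^\zeta v_j\Big)\,dy,\\
dw_j(z)&=\Big(q_j-k_j\int_y^zw_j\Big)\,dS,\\
dM&=\sum_j\big(K_jp_j\,dy+\pa_SK_j\,U_j\,dS\big).
\end{aligned}\right.
\end{equation}
Here $K_j=(R_{k_0}-R_{k_j})(y,S;\lambda,\theta(\lambda))$. With $c_j=k_j-k_0\neq0$,
\begin{equation}\label{c5}
K_j=c_j(\lambda-y)(\theta(\lambda)-S)+O((\lambda-y)^2),
\end{equation}
and this expansion may be differentiated in $S$.

We write \eqref{c4} as $dX=V_0\,dy+V_1\,dS$. The maps $V_0$ and $V_1$ are linear in $X$, Lipschitz in $(y,S)$, and holomorphic in the interior.

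For any quantity $Y$ depending holomorphically on $\lambda$, put
\[
Y^{[r]}=\frac1{r!}\,\pa_\lambda^rY\big|_{\lambda=y}.
\]
The function $z\mapsto\int_{y_0}^z\omega_{k_j}[U_j(\cdot\,;z)](z,\theta(z))$ belongs to $\cA$, because $U_j$ solves $\Delta U_j+4k_jU_j=0$ below $\gamma$. Therefore
\begin{equation}\label{c6}
\eqref{c2}\quad\Longleftrightarrow\quad M^{[0]}|_\gamma\in\cA .
\end{equation}

We first dispose of the flat case.

\begin{lemma}\label{lflat}
If $\gamma$ is a segment of the real axis, then \eqref{c2} always holds.
\end{lemma}

\begin{proof}
Here $E=\Pi^-$, and $S=y$ on $\gamma$. So \eqref{c4} is the linear equation $dX/dy=(V_0+V_1)(y,y,X)$. Its coefficient is holomorphic in the convex set $\Pi^-$ and continuous on the closure. The Picard series extends $X(y)$ to a function with the same two properties. Hence $M^{[0]}\in\cA$.
\end{proof}

From now on $\gamma$ contains no analytic arc. For a function $\cR(y,S,X)$ define
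\[
\cL_0\cR=\pa_y\cR+D_X\cR\,V_0,\qquad\cL_1\cR=\pa_S\cR+D_X\cR\,V_1,
\]
so that $d\cR/dy=\cL_0\cR+\sigma\cL_1\cR$ on $\gamma$. From \eqref{c4} we read off
\begin{equation}\label{c7}
\begin{aligned}
\cL_0U_j^{[r]}&=p_j^{[r]}+(r+1)U_j^{[r+1]},&\cL_1U_j^{[r]}&=q_j^{[r]},\\
\cL_0q_j^{[r]}&=-k_0U_j^{[r]}+(r+1)q_j^{[r+1]},&\cL_1p_j^{[r]}&=-k_jw_j(y)^{[r]},\\
\cL_0M^{[r]}&=\sum_j(K_jp_j)^{[r]}+(r+1)M^{[r+1]},\quad&\cL_1M^{[r]}&=\sum_j(\pa_SK_j\,U_j)^{[r]} .
\end{aligned}
\end{equation}
The two remaining derivatives are
\[
\cL_0p_j^{[r]}=w_j''(y)^{[r]}+(r+1)p_j^{[r+1]},\qquad\cL_1q_j^{[r]}=v_j''(S)^{[r]} .
\]

The next lemma says that, along a nowhere analytic arc, one relation splits into two. The linear combinations in it are finite, and their coefficients are holomorphic in $(y,S)$ near $\ov\Pi\times\ov{\Pi^*}$.

\begin{lemma}\label{lsplit}
{\rm(i)} Let $\cR$ be a linear combination of the $U_j^{[r]}$, $p_j^{[r]}$ and $M^{[r]}$. If $\cR=h$ on $\gamma$ for some $h\in\cA$, then $h'\in\cA$, and $\cL_1\cR=0$ and $\cL_0\cR=h'$ on $\gamma$.

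{\rm(ii)} Let $\cR$ be a linear combination of the $q_j^{[r]}$. If $\cR=0$ on $\gamma$, then $\cL_0\cR=0$ on $\gamma$.
\end{lemma}

\begin{proof}
(i) The derivative $\cL_0\cR+\sigma\cL_1\cR$ of the trace of $h$ is $\alpha$-H\"older. So $h'\in\cA$ is locally $\alpha$-H\"older up to $\gamma$, and $\cL_0\cR+\sigma\cL_1\cR=h'$ on $\gamma$.

Suppose that $\cL_1\cR\ne0$ at some point of $\gamma$. Near this point $Z=(\ov y,X(y))$ solves $dZ/dy=F(y,Z)$, where
\[
F=(F_1,\,V_0+F_1V_1),\qquad F_1=\frac{h'(y)-\cL_0\cR}{\cL_1\cR}.
\]
The map $F$ involves at most one derivative of $v_j$ at $S$, and at most two derivatives of $w_j$ at $y$. It is therefore Lipschitz in $(S,X)$ and $\alpha$-H\"older in $y$, and it is holomorphic in the interior. Theorem \ref{tode} now gives an analytic subarc, which is a contradiction.

(ii) Suppose that $\cL_0\cR\ne0$ at some point of $\gamma$. Take $S$ as the independent variable on the mirror arc $\gamma^*$. Then $y=\ov S$, and
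\[
\frac{dy}{dS}=-\frac{\cL_1\cR}{\cL_0\cR},\qquad\frac{dX}{dS}=V_1-\frac{\cL_1\cR}{\cL_0\cR}\,V_0 .
\]
The right-hand sides are $\alpha$-H\"older in $S$ and Lipschitz in $(y,X)$. The lower side of $\gamma^*$ is $E$, and the mirror image of its upper side is $\Pi^-$. Theorem \ref{tode} applies to $\gamma^*$ and gives the same contradiction.
\end{proof}

\begin{theorem}\label{tkey}
Let $\gamma$ contain no analytic arc. If \eqref{c1} and \eqref{c2} hold, then $U_j(x;\lambda)=0$ for all $j$ and all $x,\lambda$ near $y_0$.
\end{theorem}

\begin{proof}
All identities in this proof hold on $\gamma$. Let $m\ge0$, and assume that $U_j^{[r]}=0$ for all $j$ and all $r<m$. We shall show that $U_j^{[m]}=0$.

Lemma \ref{lsplit}(i), applied to $U_j^{[r]}$, gives
\begin{equation}\label{c8}
q_j^{[r]}=0,\qquad p_j^{[r]}=-(r+1)U_j^{[r+1]}\qquad(r<m).
\end{equation}
If $m\ge1$, Lemma \ref{lsplit}(ii) applied to $q_j^{[m-1]}$ gives $q_j^{[m]}=0$. So in every case
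\begin{equation}\label{c9}
m\,q_j^{[m]}=0 .
\end{equation}

Put $W=\sum_jc_jU_j^{[m]}$. By \eqref{c5} and \eqref{c8}, we have $(K_jp_j)^{[r]}=0$ for $r<m$, and
\begin{equation}\label{c10}
\sum_j(K_jp_j)^{[m]}=-m(\theta(y)-S)W,\qquad\sum_j(\pa_SK_j\,U_j)^{[m+1]}=-W .
\end{equation}
Start from $M^{[0]}\in\cA$, which is \eqref{c6}, and apply Lemma \ref{lsplit}(i) repeatedly. By \eqref{c7} we obtain $M^{[r]}\in\cA$ for $r\le m$. One more application shows that
\[
\cR:=(m+1)M^{[m+1]}-m(\theta(y)-S)W
\]
also has its trace in $\cA$. Hence $\cL_1\cR=0$. By \eqref{c7}, \eqref{c9} and \eqref{c10},
\[
0=\cL_1\cR=-(m+1)W+mW-m(\theta(y)-S)\sum_jc_jq_j^{[m]}=-W .
\]
If $N=1$, this completes the induction step.

If $N=2$, apply Lemma \ref{lsplit}(i) to the relation $W=0$. This gives
\[
\sum_jc_jq_j^{[m]}=0,\qquad\sum_jc_j\big(p_j^{[m]}+(m+1)U_j^{[m+1]}\big)=0 .
\]
Apply part (ii) of the lemma to the first relation and part (i) to the second. We find
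\[
k_0\sum_jc_jU_j^{[m]}=(m+1)\sum_jc_jq_j^{[m+1]}=\sum_jc_jk_jU_j^{[m]} .
\]
Thus $\sum_jc_j^2U_j^{[m]}=0$. Since also $\sum_jc_jU_j^{[m]}=0$, and $c_1,c_2$ are distinct and nonzero, we obtain $U_1^{[m]}=U_2^{[m]}=0$.

By induction and \eqref{c8}, all the coefficients $U_j^{[r]}$, $p_j^{[r]}$ and $q_j^{[r]}$ vanish. Hence $U_j(\cdot\,;\lambda)$ has zero Cauchy data on $\gamma$ for every $\lambda\in\Lambda$. Its restriction to either side, extended by zero, solves an elliptic equation with constant coefficients in $\Pi$. It is therefore real analytic, and vanishes.
\end{proof}

\section{Uniqueness of the inverse problem}

We consider two configurations, indexed by $j=1,2$, with the same $\kappa_+$, $L$, $d$ and $J$. Their lower wave numbers are $\kappa_{-,1}$ and $\kappa_{-,2}$. The rectangles $Q$ and $Q'$ are chosen to serve for both. The first theorem shows that one diagonal of the data determines the whole matrix.

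\begin{theorem}\label{tmain}
Let $d\ge0$, and let $f_1$ and $f_2$ satisfy {\rm(R)}. If $g_1=g_2$ on $J$, then $\kappa_{-,1}=\kappa_{-,2}$ and
\[
u_1^s(x,x_s)=u_2^s(x,x_s)\qquad\text{for all }x,x_s\in L .
\]
\end{theorem}

\begin{proof}
We begin by deriving a linear relation from the data. By \eqref{b5},
\[
g_j(t)=g_{0,j}(d)+\cT_j(e_t^j,e_{t+d}^j).
\]
These functions are real analytic, so they agree on $\R$. Continue this equality $l$ times along the loop of Lemma \ref{lmono}. Since $m^j_t$ is entire, we find that
\[
g_{0,j}(d)+\cT_j\big(e_t^j+lm_t^j,\ e_{t+d}^j+lm_{t+d}^j\big),\qquad l=0,1,2,
\]
does not depend on $j$. This expression is a quadratic polynomial in $l$. So its linear coefficient
\begin{equation}\label{d1}
\cT_j(m_t^j,e_{t+d}^j)+\cT_j(m_{t+d}^j,e_t^j)
\end{equation}
does not depend on $j$ either.

Let $U_j(\cdot\,;\lambda)=P_jm_\lambda^j$. This is a solution in $\R^2\setminus\ov{D_j}$ which is entire in $\lambda$, and
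\[
\cT_j(m_\lambda^j,e_t^j)=U_j(x(t);\lambda)-m_\lambda^j(x(t)).
\]
For $z\in\Om_j^+$ with ${\rm Im}\,z\le b$, define the holomorphic function
\[
H_j(z;\lambda)=\widehat U_j^+(z,z-2\ii b;\lambda).
\]
It satisfies $H_j(t+\ii b;\lambda)=U_j(x(t);\lambda)$. Put $z=t+d+\ii b$ in \eqref{d1}. We obtain
\begin{equation}\label{d2}
\sum_{j=1}^2(-1)^j\big[H_j(z;z-\ii b-d)+H_j(z-d;z-\ii b)\big]=h(z),\qquad{\rm Im}\,z=b,
\end{equation}
with an entire function $h$. For $d=0$ the two terms in each bracket coincide.

We next continue \eqref{d2} down to the interface. Let $a_j=\min{\rm supp}f_j$, and assume that $a:=a_1\le a_2$. If $d>0$, both interfaces are flat near $a-d$. By Lemma \ref{lflat} and \eqref{c3}, the terms $H_j(z-d;z-\ii b)$ then extend holomorphically to a strip
\[
\{|{\rm Re}\,z-a|<r,\ -r<{\rm Im}\,z\le b\},\qquad r>0 .
\]
If $a_2>a$, the same is true of $H_2(z;z-\ii b-d)$.

Choose $I=(a,a+\varepsilon)$ so short that $\varepsilon<r$, that $|f_j|<r$ on $I$, and that $f_j$ is $C^{1,\alpha}$ and nowhere analytic on $I$ whenever $a_j=a$. Then \eqref{d2} continues downwards over $I$. We shall apply Theorem \ref{tkey} with $\theta(z)=z-2\ii b$ to the families $U_j(x;\lambda-\ii b-d)$. They satisfy \eqref{c1} near the interface, because the buried scatterers do not meet it.

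Note first that $U_j(\cdot\,;\lambda)$ cannot vanish on an open set for all $\lambda$ in a disc. Otherwise, by unique continuation and analyticity in $\lambda$, it would vanish identically for every $\lambda$. Then $m_\lambda^j$ would be a radiating solution of the background equation in $\R^2$, and hence zero. Lemma \ref{lmono}(ii) would give $e_t^j=0$, which is absurd.

There are now three cases.

(a) Either $a_2>a$, or $a_2=a$ and $f_1\not\equiv f_2$ on $I$. In the second event we may assume, after relabelling, that $f_1>f_2$ on a subinterval. In both events, \eqref{d2} shows that $H_1(z;z-\ii b-d)$ extends holomorphically across a nowhere analytic arc of $\G_1$. Theorem \ref{tkey} with $N=1$ makes $U_1$ vanish, which is impossible.

(b) $f_1=f_2$ on $I$, and $\kappa_{-,1}\ne\kappa_{-,2}$. By \eqref{d2}, the pair $U_1,-U_2$ satisfies \eqref{c3} on the common arc. Theorem \ref{tkey} with $N=2$ makes both vanish, which is again impossible.

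(c) $f_1=f_2$ on $I$, and $\kappa_{-,1}=\kappa_{-,2}$. This is the only remaining case. The two backgrounds now coincide, and so do $\cH$, $e_t$ and $m_\lambda$. Theorem \ref{tkey} with $N=1$, applied to $U_1-U_2$, gives $U_1=U_2$ near the common arc for all $\lambda$ in a disc. By analyticity this holds in $\Om_1^+\cap\Om_2^+$ for all $\lambda\in\C$. In particular,
\[
(\cT_1-\cT_2)(m_\lambda,e_s)=0,\qquad\lambda\in\C,\ s\in\R .
\]
Lemma \ref{lmono}(ii) gives $(\cT_1-\cT_2)(e_t,e_s)=0$ for all real $s$ and $t$. The theorem follows from \eqref{b5}.
\end{proof}

It remains to pass from the multistatic data to the configuration. This step is known \cite{YLZ}; we include short proofs for Lipschitz interfaces. For $x_s\in L$, the difference $G_1(\cdot,x_s)-G_2(\cdot,x_s)$ is radiating and vanishes on $L$. By odd reflection and Rellich's lemma, it vanishes above $L$. Repeating this in the second variable and using unique continuation, we obtain
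\begin{equation}\label{d3}
G_1=G_2\quad\text{on }\mathcal W\times\mathcal W
\end{equation}
for every connected open set $\mathcal W\supset\{x_2>b\}$ in which the two equations coincide.

\subsection{The case of an impenetrable obstacle}

\begin{theorem}\label{tobs}
Let $d\ge0$, let $f_1$ and $f_2$ satisfy {\rm(R)}, and let $n_1=n_2=1$. If $g_1=g_2$ on $J$, then
\[
(\G_1,\kappa_{-,1},D_1,\mathcal B_1)=(\G_2,\kappa_{-,2},D_2,\mathcal B_2).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{tmain}, the lower wave numbers have a common value $\kappa_-$, and \eqref{d3} holds. Suppose that $\G_1\ne\G_2$, say $y_0\in\G_1\cap\Om_2^+$. Take a small disc $O\subset\Om_2^+\setminus\ov{D_1}$ about $y_0$. Let $\mathcal G$ and $\mathcal G_+$ be the Dirichlet Green's functions in $O$ of the first and the second equation. With $O^-=O\cap\Om_1^-$ and $c=\kappa_-^2-\kappa_+^2$,
\begin{align*}
(\mathcal G-\mathcal G_+)(x,x')&=c\int_{O^-}\mathcal G_+(x,y)\,\mathcal G_+(y,x')\,dy\\
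&\quad+c^2\int_{O^-}\!\int_{O^-}\mathcal G_+(x,y)\,\mathcal G(y,y')\,\mathcal G_+(y',x')\,dy\,dy' .
\end{align*}
Apply $\nabla_x\cdot\nabla_{x'}$, set $x'=x$, and let $x\to y_0$ from above.

The left-hand side stays bounded. This follows from \eqref{d3}, because $G_1-\mathcal G$ and $G_2-\mathcal G_+$ solve homogeneous equations in each variable in $O$. The double integral stays bounded, because $\nabla_x\mathcal G_+(x,\cdot)$ is bounded in $L^{3/2}$ and $\mathcal G$ maps $L^{3/2}$ to $L^\infty$. But the first term on the right becomes
\[
\frac c{4\pi^2}\int_{O^-}\frac{dy}{|x-y|^2}+O(1),
\]
which is unbounded since $\G_1$ is Lipschitz. Hence $\G_1=\G_2$.

The rest is the classical argument of \cite[Theorem 5.6]{CK}. Let $\mathcal W$ be the unbounded component of $\R^2\setminus(\ov{D_1}\cup\ov{D_2})$. If $D_1\ne D_2$, then after relabelling there is a point $x^*\in\pa\mathcal W\cap\pa D_1$ outside $\ov{D_2}$. Let $x_s\to x^*$ along the normal. Then $\mathcal B_1G_1(x^*,x_s)=0$, while $\mathcal B_1G_2(x^*,x_s)$ is unbounded. This contradicts \eqref{d3}, so $D_1=D_2$. Finally, if $\mathcal B_1\ne\mathcal B_2$, then $G_1(\cdot,x_s)$ has zero Cauchy data on an arc of $\pa D_1$, contrary to Holmgren's theorem.
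\end{proof}

\subsection{The case of an inhomogeneous medium}

We use the following form of Bukhgeim's theorem \cite{Bu}, proved in \cite[Theorem 2.2]{BIY}. Let $B\subset\R^2$ be a bounded smooth domain, and let $V_1,V_2\in L^p(B)$ with $p>2$. If the $H^1(B)$ solutions of $\Delta u+V_ju=0$ have the same set of Cauchy data for $j=1,2$, then $V_1=V_2$.

\begin{theorem}\label{tmed}
Let $d\ge0$, let $f_1$ and $f_2$ satisfy {\rm(R)}, and let $D_1=D_2=\emptyset$. If $g_1=g_2$ on $J$, then
\[
(\G_1,\kappa_{-,1},n_1)=(\G_2,\kappa_{-,2},n_2).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{tmain}, $\kappa_{-,1}=\kappa_{-,2}$, and \eqref{d3} holds with $\mathcal W=\R^2\setminus\ov Q$. Let $V_j$ be the coefficient $\kappa^2n$ of the $j$th configuration, and let $B\supset\ov Q$ be an open disc.

Suppose that $u\in H^1(B)$ solves $\Delta u+V_1u=0$. Extend it to a compactly supported $\widetilde u\in H^1(\R^2)$. Then $F=(\Delta+V_1)\widetilde u$ is supported outside $B$, and $\widetilde u$ is the radiating solution of the first equation with right-hand side $F$. Let $w$ be the radiating solution of the second equation with the same right-hand side. By \eqref{d3}, $w=\widetilde u$ in $\mathcal W$. So $w|_B$ solves the second equation and has the same Cauchy data as $u$.

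By symmetry the two sets of Cauchy data coincide, and thus $V_1=V_2$. Since $V_j=\kappa_+^2$ above $\G_j$ and $V_j=\kappa_{-,j}^2\neq\kappa_+^2$ immediately below it, we get $\G_1=\G_2$. Hence $n_1=n_2$.
\end{proof}

\subsection{The case of a non-local interface}

For $d>0$ the loop of Lemma \ref{lmono} can be avoided. Then neither the flat ends of the interface nor any information on the deep medium is needed.

In this subsection $f_j\in C^{1,\alpha}_{\rm loc}(\R)$ and $\sup f_j<b$. We assume that $f_j$ is nowhere analytic, and that $f_j(\cdot+d)-f_j$ vanishes on no interval. The wave numbers $\kappa_{-,j}$ may be complex, with $\kappa_{-,j}^2\neq\kappa_+^2$. Let $\mathcal O_j$ be an open neighbourhood of $\ov{\Om_j^+}$. Let $G_j$ be any symmetric kernel on $\mathcal O_j\times\mathcal O_j$, continuous off the diagonal, such that
\[
(\Delta+\kappa_j^2)G_j(\cdot,x')=-\delta_{x'}\quad\text{in }\mathcal O_j,
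\]
where $\kappa_j=\kappa_+$ above $\G_j$ and $\kappa_j=\kappa_{-,j}$ below it. This covers every well-posed reciprocal scattering problem in which the buried medium is separated from the interface.

\begin{theorem}\label{tnon}
Let $d>0$. If $G_1(x(t),x(t+d))=G_2(x(t),x(t+d))$ for $t\in J$, then $\G_1=\G_2$, $\kappa_{-,1}^2=\kappa_{-,2}^2$, and $G_1(x,x_s)=G_2(x,x_s)$ for all $x\in\Om^+$ and $x_s\in L$.
\end{theorem}

\begin{proof}
By analyticity the hypothesis holds for all real $t$. Choose an interval $I$ of length less than $d$ on which any two of the four functions $f_j$ and $f_j(\cdot+d)$ are either identical or nowhere equal. For each $j$ there are then $d_j,d_j'$, with $\{d_j,d_j'\}=\{0,d\}$, such that $f_j(\cdot+d_j)>f_j(\cdot+d_j')$ on $I$. Let $\gamma_j$ be the graph of $f_j(\cdot+d_j)$ over $I$.

The vertical strips over $I$ and $I+d$ are disjoint. We may therefore complexify $G_j$ in its second variable by \eqref{b1}, and define
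\[
U_j(x;\lambda)=\widehat G_j\big(x+d_j;\ \lambda+d_j',\ \lambda+d_j'-2\ii b\big).
\]
Here $x$ and $\lambda$ lie over $I$, either above $\gamma_j$ or near it, and ${\rm Im}\,\lambda\le b$. This family satisfies \eqref{c1} near $\gamma_j$, and
\[
U_j(x;t+\ii b)=G_j(x+d_j,x(t+d_j')).
\]
In particular, it cannot vanish for $x$ and $\lambda$ in open sets. By the symmetry of $G_j$, the hypothesis continues to the identity
\[
\widehat U_1^+(z,z-2\ii b;z)=\widehat U_2^+(z,z-2\ii b;z)
\]
above the two arcs.

As in cases (a) and (b) of Theorem \ref{tmain}, Theorem \ref{tkey} shows that $\gamma_1=\gamma_2$ and $\kappa_{-,1}^2=\kappa_{-,2}^2$. As in case (c), it then gives $U_1=U_2$. Thus, for $t\in I$,
\[
G_1(x+d_1,x(t+d_1'))=G_2(x+d_2,x(t+d_2')).
\]
By analyticity this holds for all $x$ above both translated interfaces, apart from the poles. The poles $x(t+d_j'-d_j)$ must coincide, so $d_1=d_2$. By analyticity in $t$, we obtain $G_1(x,x_s)=G_2(x,x_s)$ for all $x\in\Om_1^+\cap\Om_2^+$ and $x_s\in L$.

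Finally, suppose that $f_1>f_2$ on some interval. Then $G_1(\cdot,x(0))$ extends from above, across an arc of $\G_1$, as a solution of $\Delta u+\kappa_+^2u=0$. Regarded as a family which is constant in $\lambda$, it satisfies \eqref{c2}. By Theorem \ref{tkey} it vanishes near the arc, which is impossible. Exchanging the indices, we conclude that $\G_1=\G_2$.
\end{proof}

Some condition on the interface is necessary for common-offset data to determine a non-local buried medium. If the interface is flat and the medium below it depends only on the depth, then $G(x(t),x(t+d))$ does not depend on $t$. The data reduce to one complex number. Since no continuous map from an open subset of $\R^3$ to $\C$ is injective, they cannot determine even three real parameters of the layering.

\end{document}
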